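\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{org}{Organization}
\newtheorem*{setup}{Setup}
\newtheorem*{orderone}{Crossing changes of order one}

\title{Cosmetic generalized crossing changes on fibered knots, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a fibered knot in a rational homology sphere. A theorem of Rogers, extending one of Kalfagianni, asserts that $K$ has no cosmetic generalized crossing change. We give a short proof for all changes of order at least two, and for all changes of order one outside a single explicit configuration. A fact about units in the group ring of a free group replaces Ni's theorem on surgery in product manifolds, the Montesinos trick and the equivariant Dehn's lemma. We also exclude the remaining configuration when the monodromy is right- or left-veering, and when the Alexander polynomial is irreducible.

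We do not prove the theorem at full strength. We show by example that the central step of Rogers' proof is false as stated, and that it fails in the remaining configuration. As far as we can tell, that case is open.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in an oriented rational homology sphere $M$, and let $D$ be an embedded disk that $K$ pierces twice, in opposite directions. Giving the two strands $q\neq0$ full twists along $D$ produces a knot $K'$. This operation is a \textit{generalized crossing change} of \textit{order} $|q|$, and it amounts to $\pm1/q$ surgery on the \textit{twisting circle} $c=\partial D$. It is \textit{nugatory} if $c$ bounds an embedded disk in $M-K$. It is \textit{cosmetic} if it is not nugatory and $K'$ is isotopic to $K$. We allow the isotopy to reverse the orientation of the knot.

\begin{conj}
Knots in $S^3$ have no cosmetic generalized crossing changes.
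\end{conj}

For order one this is Problem 1.58 of \cite{Kir97}. It is known for 2-bridge knots \cite{Tor99}. Following \cite{LM17}, a recent preprint of Lee \cite{Lee26} treats all knots whose branched double cover is an L-space. For fibered knots it is the main theorem of Kalfagianni \cite{Kal12}, and Rogers \cite[Theorem 1.2]{Rog19} states it for fibered knots in every rational homology sphere. Rogers combines Gabai's theorem on Dehn filling, the Montesinos trick, the equivariant Dehn's lemma, Ni's classification of surgeries in product manifolds \cite{Ni11}, and Kotschick's bound on commutator lengths \cite{Kot04}.

We give a simpler argument, which reaches all but one case. Roughly, a crossing change is \textit{exceptional} if $c$ encircles an arc $\gamma$ in a fiber surface and the monodromy takes $\gamma$ to an S-shaped arc crossing it once. Definition \ref{exdef} makes this precise.

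\begin{thm}\label{main1}
A fibered knot in a rational homology sphere has no cosmetic generalized crossing change of order at least two. A cosmetic change of order one on such a knot must be exceptional.
\end{thm}

\begin{thm}\label{main2}
Let $K$ be a fibered knot in a rational homology sphere. Suppose that either:
\begin{itemize}
\item its monodromy is right-veering or left-veering, or
\item its Alexander polynomial has no factor $p(t)p(t^{-1})$ with $p$ a non-unit of $\mathbb{Q}[t^{\pm1}]$.
\end{itemize}
Then $K$ has no cosmetic generalized crossing change of any order.
\end{thm}

The proof of Theorem \ref{main1} has three steps. First, Gabai's theorem places the twisting on a fiber surface, as in \cite{ST89,Kal12,Rog19}. Second, we determine how the monodromy moves the twisting arc. The possibilities were found by Buck, Ishihara, Rathbun and Shimokawa \cite{BIRS16} using Ni's theorem. The new point is that they follow in a few lines from Higman's observation \cite{Hi40} that the group ring of a free group has only trivial units. Third, we rule out Stallings twists \cite{Sta78} by building a Lefschetz fibration over the torus with $c_1^2<0$. The idea of using this kind of obstruction is Kalfagianni's, and it rests on the work of Taubes, as Kotschick's bound does.

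\begin{orderone}
Theorems \ref{main1} and \ref{main2} fall short of the statement in \cite{Rog19}. The missing case cannot be borrowed from that paper: its central result, \cite[Theorem 3.4]{Rog19}, is contradicted by Examples \ref{ex1} and \ref{ex2} below, and the second of these is an exceptional crossing change. Remark \ref{kalrmk} describes a similar difficulty in \cite{Kal12}. Neither example is cosmetic, so the main theorems of those papers may well be true.
\end{orderone}

\begin{org}
Section 2 states the results that we quote and fixes notation. Section 3 proves Theorem \ref{main1}. Section 4, which is not needed for that proof, contains the proof of Theorem \ref{main2}, the examples, and the remaining question.
\end{org}

\section{Preliminaries}

We write $M_K$ for the exterior of $K$ and $T_\alpha$ for the left Dehn twist about a curve $\alpha$.

\subsection{Fibered knots}

We use the following standard facts \cite{Wa68,BZH14}. The exterior of a fibered knot $K\subset M$ is irreducible. The Seifert surfaces of minimum genus are exactly the fiber surfaces, and the fibration is unique up to isotopy. Hence an isotopy from $K$ to $K'$ yields an orientation-preserving diffeomorphism of $M$ that carries the pages of one open book to the pages of the other.

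Let $\theta(u,v)=\operatorname{lk}(u^+,v)\in\mathbb{Q}$ be the Seifert form of a fiber surface $F$, and let $\delta(K)$ be its determinant in a basis of $H_1(F;\mathbb{Z})$. The push-off $H_1(F)\to H_1(M-F)$ is an isomorphism, so $\delta(K)\neq0$ by Alexander duality. Reversing $K$ transposes $\theta$, so $\delta(K)$ is an invariant of the unoriented knot.

\subsection{Dehn filling and Lefschetz fibrations}

Theorem \ref{main1} has two deep inputs.

\begin{thm}[Gabai {\cite[Corollary 2.4]{Ga87}}]\label{gabai}
Let $N$ be a Haken manifold whose boundary is a union of tori, and let $P$ be one of them. A Thurston norm minimizing surface in $N$ that is disjoint from $P$ remains norm minimizing after Dehn filling $P$, for all but at most one slope.
\end{thm}

\begin{thm}[\cite{Li00,Sti00}; see also \cite{BK03}]\label{lef}
Let $X\to T^2$ be a Lefschetz fibration with closed fibers of genus at least two, all of whose vanishing cycles are homotopically essential. Then $2\chi(X)+3\sigma(X)\geq0$.
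\end{thm}

\subsection{Twisting a fiber surface along an arc}\label{twisting}

Suppose that $D$ meets a fiber surface $F$ in a single arc $\gamma$, running from $x$ to $y$. Let $V$ be the union of the pages near $F$, and let $H$ be the closure of $M-V$. Their common boundary $S$ consists of two pages $F_+$ and $F_-$. Each of $V$ and $H$ is a copy of $F\times I$ with $\partial F\times I$ collapsed to $K$. We identify $F_\pm$ with $F$ using the product structure of $V$. We orient $S$ as $\partial V$, and $F$ as $F_+$.

We may take $D\cap V$ to be the product disk over $\gamma$. Its boundary $\bar c\subset S$ consists of the two copies of $\gamma$, and $c$ is a push-off of $\bar c$ into the interior of $H$. The crossing change is performed by a homeomorphism $\tau$ of $V$ that twists along this disk. We fix the sign of $q$ by requiring $\tau|_S=T_{\bar c}^{\,q}$. Then $F'=\tau(F)$ is a Seifert surface for $K'=\tau(K)$. It has the same neighborhood $V$, whose two sides are now $\tau(F_\pm)$.

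Let $r\colon H\to F_+=F$ be the projection along the product structure of $H$. We take $\phi=r|_{F_-}$ as the monodromy of $K$. Put $\beta=\phi(\gamma)$, so that $r$ takes $\bar c$ to the loop
\[
\ell=\gamma\beta^{-1}\in G=\pi_1(F,x).
\]
If $\ell=1$, then $\beta$ is isotopic to $\gamma$ rel endpoints. In that case $\bar c$ bounds a disk in $H$ and the crossing change is nugatory. Otherwise $F$ is not a disk and $\gamma$ is not boundary-parallel. We then give $F$ a hyperbolic metric with geodesic boundary and make $\gamma$ and $\beta$ geodesic rel endpoints. Let $k$ be the number of their interior intersections.

\begin{defn}\label{exdef}
As in \cite{BIRS16}, the arc $\gamma$ is \textit{alternating} if the two ends of $\beta$ lie on opposite sides of $\gamma$. It is \textit{exceptional} if $k=1$ and $\beta$ leaves $x$ on one side of $\gamma$, returns to $\gamma$ from that same side, crosses it, and reaches $y$ from the other side. An \textit{exceptional crossing change} is a change of order one along such an arc.
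\end{defn}

\section{Proof of Theorem \ref{main1}}

Throughout this section, $K$ is fibered and the change from $K$ to $K'$ is cosmetic. We first reduce to the situation of Section \ref{twisting}.

\begin{lem}\label{fiberlem}
After an isotopy of $c$ in $M-K$, the disk $D$ meets some fiber surface $F$ in a single arc, and $F'$ is a fiber surface for $K'$.
\end{lem}

\begin{proof}
Let $N$ be the exterior of $K\cup c$. If $N$ were reducible, then $c$ would lie in a ball in the irreducible manifold $M_K$. Surgering $D$ along innermost disks on the boundary of this ball would give a disk for $c$ inside the ball, and the change would be nugatory. So $N$ is Haken.

Since $\operatorname{lk}(K,c)=0$, there are Seifert surfaces for $K$ that miss $c$. Let $F$ be one of least genus. It is norm minimizing in $N$: any surface in its class can be made into such a Seifert surface, without raising the norm, by capping off redundant boundary curves with disks and annuli and discarding closed components. By Theorem \ref{gabai}, $F$ has minimum genus in at least one of the fillings $M_K$ and $M_{K'}$. As $K$ and $K'$ are isotopic, $g(F)=g(K)=g(K')$.

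The intersection $F\cap D$ consists of one arc $\gamma$ and some circles. Shrink $D$ to a neighborhood of $\gamma$. Now $F$ and $F'$ both have minimum genus, so both are fiber surfaces.
\end{proof}

\begin{setup}
Let $\mathcal T$ be the tree dual to the lifts of $\gamma$ in the universal cover of $F$. Orient each edge from the left of the corresponding lift to its right. The group $G$ acts freely and transitively on the edges. Let $e$ be the edge dual to the lift $\widetilde\gamma$ that starts at the base point, and let $L$ and $R$ be its left and right vertices.

A lift of $\beta^{-1}$ runs from the end of $\widetilde\gamma$ to the start of $\ell\widetilde\gamma$. Distinct geodesic chords meet at most once, so we have:
\begin{itemize}
\item[$(*)$] The shortest path in $\mathcal T$ from $e$ to $\ell e$ leaves $e$ on the side where $\beta$ meets $y$, traverses $k$ further edges, and reaches $\ell e$ on the side where $\beta$ meets $x$.
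\end{itemize}
\end{setup}

\begin{lem}\label{unitlem}
The geodesic from $L$ to $\ell^qR$ is a single edge, traversed from left to right.
\end{lem}

\begin{proof}
The surface $\tau(F_+)$ agrees with $F_+$ away from a strip around $\gamma$. An arc crossing that strip from left to right is diverted $q$ times around $\bar c$. Thus the preimage of $\tau(F_+)$ in the universal cover of $H$ has one piece for each vertex of $\mathcal T$, and a strip joining $gL$ to $g\ell^qR$ for each $g\in G$. This preimage is connected, because $F'$ is a fiber surface.

Write the geodesic from $L$ to $\ell^qR$ as a 1-chain $\xi e$, with $\xi\in\mathbb{Z}G$. A sequence of strips leading from $L$ to $R$ gives $\eta\in\mathbb{Z}G$ with $\partial(\eta\xi e)=R-L=\partial e$. Since $\mathcal T$ is a tree,
\[
\eta\xi=1.
\]
The free group $G$ has a bi-invariant order. The product of the largest terms of $\eta$ and $\xi$ cannot cancel, and neither can the product of the smallest terms. So these products coincide, and $\xi=\varepsilon g$ with $\varepsilon=\pm1$ and $g\in G$.

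It remains to find the sign. Let $u\cdot\gamma$ denote the signed number of left-to-right crossings of $u\in H_1(F)$ with $\gamma$. The map $f=r\circ\tau|_{F_+}$ acts on homology by
\[
f_*(u)=u+q(u\cdot\gamma)[\ell].
\]
Hence $\det f_*=1+q(\ell\cdot\gamma)$. This is the signed number of edges from $L$ to $\ell^qR$, which is $\varepsilon$. Since $\tau$ acts trivially on $H_1(V)$, the Seifert form of $F'$ is $\theta(f_*u,v)$. Therefore $\delta(K')=\varepsilon\,\delta(K)$, and $\varepsilon=1$.
\end{proof}

\begin{propn}\label{classify}
Either $\gamma$ is non-alternating and $k=0$, or the crossing change is exceptional. In the second case, $\beta$ leaves $x$ to the right of $\gamma$ if $q=1$, and to the left if $q=-1$.
\end{propn}

\begin{proof}
Reversing the orientation of $M$ changes the sign of $q$ and exchanges left with right. So assume that $q>0$.

Suppose that $\gamma$ is alternating. By $(*)$, the edges $\ell^je$ lie along a line in $\mathcal T$ and point the same way, with $k$ edges between consecutive ones. Travel along this line in the direction of increasing $j$. If the edges $\ell^je$ were traversed from left to right, then $[L,\ell^qR]$ would contain both $e$ and $\ell^qe$, contrary to Lemma \ref{unitlem}. So they are traversed from right to left, which means that $\beta$ meets $x$ on the right. Now $[L,\ell^qR]$ has length $q(k+1)-1$, so $q(k+1)=2$. If $q=2$, its only edge is $\ell e$, which is traversed in the wrong direction. Hence $q=k=1$, and $\beta^{-1}$ crosses $\gamma$ from left to right. This is the exceptional configuration.

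Suppose that $\gamma$ is non-alternating and $k>0$. Let $w\in\{L,R\}$ be the vertex on the side where the ends of $\beta$ lie. By $(*)$, the segments $[w,\ell^{\pm1}w]$ have length $k$ and avoid $e$. The element $\ell$ either translates along an axis or fixes a vertex. In the latter case $\ell^q$ fixes no other vertex, since edge stabilizers are trivial. In both cases $[w,\ell^{\pm q}w]$ is nondegenerate and has the same first edge as $[w,\ell^{\pm1}w]$, so it also avoids $e$. Thus
\[
d(L,\ell^qR)=d(\ell^{-q}L,R)=1+d(w,\ell^qw)\geq2,
\]
which contradicts Lemma \ref{unitlem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We must rule out the first case of Proposition \ref{classify}. There $\alpha=\gamma\cup\beta$ is a simple closed curve, and it is essential because $\ell\neq1$. The curve $\bar c$ lies in the vertical annulus over $\alpha$ in $H$, so $c$ is isotopic in $M-K$ to a copy of $\alpha$ in the interior of a page. As $\gamma$ is non-alternating, $\alpha$ can be pushed off $\gamma$ in $F$, and it then misses $D$. Hence $\theta(\alpha,\alpha)=\operatorname{lk}(c,\alpha)=0$. That is, the page framing of $c$ is its zero framing.

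Put $m=|q|$, and orient $M$ so that the crossing change is $-1/m$ surgery on $c$. Equivalently, it is $-1$ surgery on $m$ parallel copies of $c$ in distinct pages. Let $\Sigma$ be a torus with one hole, and form the closed surface bundle
\[
Y=M_K\cup(\Sigma\times S^1)
\]
by matching $\partial F$ with $\partial\Sigma$ and the meridian with $S^1$. Form $Y'$ from $K'$ in the same way. The fibers have genus at least two, and $\alpha$ is essential in them.

Attach $(-1)$-framed 2-handles to $Y\times I$ along the $m$ copies of $c$. The result is a cobordism $W$ from $Y$ to $Y'$, which is a Lefschetz fibration over the annulus with $m$ copies of $\alpha$ as vanishing cycles \cite[Section 8.2]{GS99}. The copies of $c$ are null-homologous in $M_K$ and have pairwise linking number zero. So the intersection form of $W$, modulo its radical, is $-I_m$. Thus $\chi(W)=m$ and $\sigma(W)=-m$.

The isotopy from $K$ to $K'$ gives a diffeomorphism $M_K\to M_{K'}$ that preserves orientation and takes fibers to fibers. In meridian--longitude coordinates it is $\pm\mathrm{id}$ on the boundary, so it extends to such a diffeomorphism $Y\to Y'$. Use this map to glue two copies of $W$ in a cycle. If it reverses the orientation of the fibers, first reverse the orientations of both base and fiber in the second copy; this changes neither the orientation of $W$ nor the local model at the critical points.

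We obtain a Lefschetz fibration $X\to T^2$. It has $\chi(X)=2m$, and $\sigma(X)=-2m$ by Novikov additivity. Hence $2\chi(X)+3\sigma(X)=-2m<0$, contradicting Theorem \ref{lef}.
\end{proof}

\section{Exceptional crossing changes}

For an exceptional arc, $\gamma\cup\beta$ is a figure-eight curve. Let $a$ and $b$ be its lobes, and let $z$ be the third boundary curve of a pair of pants around it. We quote the following computation. It concerns only the surgery in the product $H$, and so does not depend on $M$.

\begin{propn}[{\cite[Proposition 1.4]{Ni11}, \cite[Section 6]{BIRS16}}]\label{niprop}
If an exceptional crossing change takes $F$ to a fiber surface, then up to conjugacy it multiplies the monodromy by $(T_a^2T_b^2T_z^{-1})^{\pm1}$.
\end{propn}

These twists have mixed signs, which is why Theorem \ref{lef} does not apply.

\subsection{Further obstructions}

We next use the homotopy class of the plane field of an open book, in the spirit of the enhanced Milnor number \cite{NR90}.

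\begin{lem}\label{seplem}
An exceptional crossing change along a separating arc is not cosmetic.
\end{lem}

\begin{proof}
Suppose that it is, and let $\gamma$ cut $F$ into $F_1\supset a$ and $F_2\supset b$. Both $\gamma$ and $\beta$ separate, so $[\ell]=\pm[a]\pm[b]$ vanishes in $H_1(F)=H_1(F_1)\oplus H_1(F_2)$. Thus the lobes bound subsurfaces $A\subset F_1$ and $B\subset F_2$. Since $\phi(F_1)$ is the closure of $(F_1-A)\cup B$, these subsurfaces have the same genus $h$. Geodesics form no bigons, so $h>0$. The curve $z$ bounds a subsurface of genus $2h$.

Consider the invariant $d_3\in\mathbb{Q}$ of the plane field of an open book on a rational homology sphere. It does not depend on the orientation of the plane field \cite[Section 4]{Go98}, so it agrees for $K$ and $K'$.

Adding a right-handed twist about a curve that bounds a subsurface of genus $j$ corresponds to an almost complex cobordism between rational homology spheres, with one Lefschetz critical point. Its rational second homology is generated by the closed component of the singular fiber. This surface has genus $j$ and square $-1$, so $c_1$ evaluates on it as $1-2j$ by adjunction. Hence $d_3$ changes by
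\[
\tfrac14(c_1^2-2\chi-3\sigma)=\tfrac14\bigl(-(2j-1)^2-2+3\bigr)=-j(j-1).
\]
By Proposition \ref{niprop}, the values for $K$ and $K'$ differ, up to sign, by
\[
2h(2h-1)-4h(h-1)=2h\neq0.
\]
This is a contradiction.
\end{proof}

The homological part of the next proof is related to the genus one obstruction of \cite{BFKP12}.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $K$ has a cosmetic change. It is exceptional by Theorem \ref{main1}. The change from $K'$ back to $K$ is the twist $T_{\bar c}^{-q}$, and $\bar c$ is still essential in $H$. Applying Proposition \ref{classify} to both changes, we see that one of the two monodromies moves an arc to the right and the other moves an arc to the left. The open books are diffeomorphic, so $\phi$ does both. Thus the first hypothesis fails.

Identify $H_1(F;\mathbb{Q})$ with $H_1(F,\partial F;\mathbb{Q})$, and put $E(u)=q(u\cdot\gamma)[\ell]$. Under $r$, the inclusions of $F_+$ and $F_-$ into $H$ induce $1$ and $\phi_*$. Twisting adds $E$ to both. So the monodromy $\psi$ of $K'$ satisfies
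\begin{equation}\label{mono}
\psi_*=(1+E)^{-1}(\phi_*+E).
\end{equation}
The map $E$ has rank at most one, and $\det(1+E)=1$ by the proof of Lemma \ref{unitlem}. Therefore
\[
\det(t-\psi_*)=\det(t-\phi_*)\Bigl(1+q(t-1)\bigl((t-\phi_*)^{-1}[\ell]\bigr)\cdot\gamma\Bigr).
\]
The two determinants are the Alexander polynomials of $K'$ and $K$, so they are equal. Expanding in powers of $t^{-1}$, we find that the invariant subspace $U$ spanned by the classes $\phi_*^j[\ell]$ is orthogonal to $[\gamma]$ under the intersection form. It is then orthogonal to every $\phi_*^j[\gamma]$. As $[\ell]=(1-\phi_*)[\gamma]$, it follows that $U\subset U^\perp$.

By Lemma \ref{seplem}, $[\gamma]\neq0$. Since $M$ is a rational homology sphere, $1-\phi_*$ is invertible, and so $U\neq0$. Let $p$ be the characteristic polynomial of $\phi_*$ on $U$. The quotient $H_1(F;\mathbb{Q})/U^\perp$ is dual to $U$, so $p(t)p(t^{-1})$ divides $\det(t-\phi_*)$. Thus the second hypothesis fails as well.
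\end{proof}

\subsection{Examples}

Theorem 3.4 of \cite{Rog19} asserts the following, without assuming that the two knots are isotopic. If adding $n$ half-twists along an arc, with $|n|>1$, turns a fiber surface with monodromy $\phi$ into one with monodromy $\psi$, then $\psi^2$ is conjugate to $T_\alpha^n\phi^2$ for some simple closed curve $\alpha$. This would settle the exceptional case, but it fails already on homology.

\begin{ex}\label{ex1}
The fiber of a trefoil is a plumbing of two Hopf bands of the same sign. Adding two full twists to one band reverses its sign and gives the fiber of the figure-eight knot. Here $|n|=4$ and $\operatorname{tr}\psi_*^2=7$. For the trefoil, $\phi_*^2=\phi_*-1$ has trace $-1$. If $[\alpha]=(i,j)$ in a suitable basis, then
\[
\operatorname{tr}(T_\alpha^n\phi^2)_*=-1\pm4\,(\phi_*\alpha\cdot\alpha)=-1\pm4(i^2+ij+j^2).
\]
The integer $i^2+ij+j^2$ is odd or divisible by $4$, so this trace is never $7$.
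\end{ex}

\begin{ex}\label{ex2}
Let $F$ be a torus with one hole. Let $\phi$ be the hyperelliptic involution, corrected by a half-turn in a collar so that it fixes $\partial F$; compare \cite{IR17}. Then $\phi_*=-1$, and the open book is a rational homology sphere with $|H_1|=4$.

Let $\gamma$ be an essential arc, and cut $F$ along a non-separating curve disjoint from it. On the resulting pair of pants, $\phi$ is a half-twist exchanging the two new boundary circles, so $\gamma$ is exceptional. By \cite[Theorem 3]{BIRS16}, one of the two crossing changes along $\gamma$ gives a fiber surface. Here $|n|=2$ and $[\ell]=2[\gamma]$, so \eqref{mono} gives
\[
\psi_*^2(u)=u\pm8(u\cdot\gamma)[\gamma].
\]
On the other hand, $T_\alpha^{\pm2}\phi^2$ acts by $u\mapsto u\pm2(u\cdot\alpha)[\alpha]$, where $[\alpha]$ is primitive or zero. These maps are not conjugate over $\mathbb{Z}$.
\end{ex}

The error appears to enter in \cite[Lemma 3.5]{Rog19}. Seen from either handlebody of the branched double cover, the branch curve undergoes $n/2$ Dehn twists. The lemma treats it as unchanged in one handlebody and twisted $n$ times in the other.

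\begin{rmk}\label{kalrmk}
Extend $\phi$ and $\psi$ by the identity to homeomorphisms $\Phi$ and $\Psi$ of $S$. The argument of \cite{Kal12} rests on the claim that $\Phi T_{\bar c}^{\pm q}$ is conjugate to $\Psi$, which is equation (5.6) in the arXiv version. It is stated for isotopic knots, but as far as we can see its proof uses only that $F$ and $F'$ are fiber surfaces.

In that generality the claim fails whenever $\gamma$ is non-separating. The fixed subspace of $\Psi$ in $H_1(S;\mathbb{Q})$ has dimension $2g(F)$. The class $[\bar c]$ has a nonzero component in each half of $S$. So a class fixed by $\Phi T_{\bar c}^{\pm q}$ must be fixed by both factors, and such classes form a subspace of dimension $2g(F)-1$.
\end{rmk}

\subsection{Questions}

By Theorem \ref{main1} and Lemma \ref{seplem}, the full statement of \cite[Theorem 1.2]{Rog19} is equivalent to a negative answer to the following.

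\begin{ques}
Can an exceptional crossing change along a non-separating arc take a fibered knot in a rational homology sphere to an isotopic knot?
\end{ques}

For isotopies that preserve the orientation of the knot, Proposition \ref{niprop} shows that it would suffice to prove that $T_a^2T_b^2T_z^{-1}$ is never a commutator in the mapping class group of $F$.

\end{document}
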